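\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{Nondeterministic walks on random networks:\\ the phase transition for feasible routes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
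Nondeterministic walks were introduced to find the probability that a packet can cross a network whose nodes encapsulate and decapsulate protocols. They have been analysed for one protocol on a line. We treat any number of protocols, with a general distribution of capabilities, on the random directed graph of mean degree $\lambda$. The proportion of pairs of nodes that can communicate is always close either to $0$ or to a product $\sigma(\lambda)$ of two survival probabilities. We identify thresholds $\lambda_0\le\lambda_c$ such that the first outcome prevails below $\lambda_0$, the second prevails above $\lambda_c$, and both keep a positive probability in between. Here $\lambda_c$ is the radius of convergence of the generating function of nondeterministic excursions. With one protocol the thresholds coincide and the transition is continuous. With several, it can be discontinuous, and the thresholds can differ. The main step is a threshold theorem for reachability under any context-free language closed under concatenation.

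\medskip\noindent
\textbf{Keywords.} Nondeterministic walks, random graphs, phase transition, context-free reachability, encapsulation.
\end{abstract}

\section{Introduction}

A path in a network with several protocols is of use only if every encapsulation along it is undone later, in the right order. De Panafieu, Lamali and Wallner~\cite{PLW} asked for random networks in which two nodes are joined by such a path with a given probability. As a first step, they introduced nondeterministic walks, which describe a line of nodes handling a single protocol. In this paper we pass to random graphs and to any number of protocols.

\subsection{Definitions}

\paragraph{Nondeterministic walks.}
There are $k\geq1$ \emph{protocols} $1,\dots,k$. A \emph{stack} is a word over the protocols, and $\eps$ is the empty word. A \emph{step} $u\to v$, where $u$ and $v$ are stacks, turns any stack $\alpha u$ into $\alpha v$, and does not apply to other stacks. The \emph{elementary} steps are the encapsulations $\eps\to i$, the decapsulations $i\to\eps$, and the passive step $\eps\to\eps$. A conversion is a step $i\to j$.

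\begin{definition}[N-walks]
An \emph{N-step} is a finite, possibly empty, set of steps. Fix a finite set $S$ of N-steps. An \emph{N-walk} is a word over $S$. It \emph{can turn} $\alpha$ into $\beta$ if some choice of one step in each of its letters leads from $\alpha$ to $\beta$. It is an \emph{N-excursion} if it can turn $\eps$ into $\eps$, an \emph{N-meander} if it can turn $\eps$ into some stack, and an \emph{N-comeander} if it can turn some stack into $\eps$. These three families are denoted by $\cE$, $\cM^+$ and $\cM^-$.
\end{definition}

For $k=1$, a stack is a height, and we recover the N-walks of~\cite{PLW}. Throughout, we assume that \emph{for each protocol $i$, some N-walk can turn $\eps$ into $i$, and some N-walk can turn $i$ into $\eps$.}

An N-walk that can turn $\alpha$ into $\beta$ can also turn $\gamma\alpha$ into $\gamma\beta$. Hence the three families are closed under concatenation, and inserting an N-excursion into an N-excursion gives an N-excursion. The language $\cE$ is accepted by a pushdown automaton, so it is context-free.

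\paragraph{Probabilities.}
Each $s\in S$ has a probability $p_s>0$. For a word $w$ and a set of words $L$, put
\[
\mu_t(w)=t^{|w|}\prod_i p_{w_i},\qquad \mu_t(L)=\sum_{w\in L}\mu_t(w).
\]
Let $\rho(L)$ be the radius of convergence of this series in $t$, and $L_m$ the set of words of length $m$ in $L$. For an N-walk $y$, let
\[
\cZ^+_m(y)=\{z\in S^m: zy\in\cE\},\qquad \cZ^-_m(y)=\{z\in S^m: yz\in\cE\}.
\]
By insertion, $\cZ_m^\pm(y)^j\subseteq\cZ^\pm_{jm}(y^j)$. Our thresholds are
\[
\lambda_c=\rho(\cE),\quad \lambda_\pm=\rho(\cM^\pm),\quad
\frac1{\lambda_*}=\sup_{m\geq1,\,y,\,\pm}\mu_1\big(\cZ^\pm_m(y)\big)^{1/m},\quad
\lambda_0=\max(\lambda_+,\lambda_-,\lambda_*).
\]
Since $\cE\subseteq\cM^\pm$ and $\cZ_m^\pm(\eps)=\cE_m$, we have $\lambda_0\le\lambda_c$.

\paragraph{Networks.}
We fix $\lambda>0$ and let $n\to\infty$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$.

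\begin{definition}[Random network]
The network $G$ has nodes $1,\dots,n$. Each ordered pair of distinct nodes is a link with probability $\lambda/n$, and each node $v$ carries an N-step $\xi_v$ of law $p$, all independently. A \emph{route} from $v_1$ to $v_m$ is a sequence $v_1\to\dots\to v_m$ of linked nodes, with repetitions allowed. Its \emph{word} is $\xi_{v_1}\cdots\xi_{v_m}$. It is an \emph{$L$-route} if its word is in $L$, and it is \emph{feasible} if its word is in $\cE$. An ordered pair of distinct nodes is feasible if a feasible route joins it. The number of feasible pairs is denoted by $n^2X_n$.
\end{definition}

A node may thus use different steps at different visits. The probability that two given nodes can communicate is $\EE X_n+o(1)$. A \emph{cycle} is a directed cycle without repeated nodes; its word is defined up to rotation.

Consider a Galton--Watson tree with Poisson$(\lambda)$ offspring, whose vertices carry independent N-steps of law $p$. Let $\sigma_+(\lambda)$ be the probability that arbitrarily long paths from the root are N-meanders. Let $\sigma_-(\lambda)$ be the probability that arbitrarily long paths to the root are N-comeanders. We set $\sigma=\sigma(\lambda)=\sigma_+(\lambda)\sigma_-(\lambda)$.

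\subsection{Main results}

Our first result is the phase diagram of the model. Table~\ref{tab} shows three of its possible shapes.

\begin{theorem}\label{th:main}
For every $\lambda>0$, the distance from $X_n$ to $\{0,\sigma\}$ tends to $0$ in probability, and $\sigma>0$ if and only if $\lambda>\max(\lambda_+,\lambda_-)$. Moreover:
\begin{enumerate}
\item[(i)] if $\lambda<\lambda_0$, then $X_n\to0$ in probability;
\item[(ii)] if $\lambda_0<\lambda<\lambda_c$, then
$0<\liminf\PP(X_n>\sigma/2)\le\limsup\PP(X_n>\sigma/2)<1$;
\item[(iii)] if $\lambda>\lambda_c$, then $X_n\to\sigma$ in probability.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|p{5.4cm}||c|c|c|c|}
\hline
Model & $\max(\lambda_+,\lambda_-)$ & $\lambda_0$ & $\lambda_c$ & Transition\\
\hline
$k=1$, Dyck N-steps, $q=\max(p_{\{1\}},p_{\{-1\}},\frac12)$
& $\lambda_c$ & $\lambda_c$ & $\frac1{2\sqrt{q(1-q)}}$ & continuous\\
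$k\geq2$, $a_i=b_i=\frac1{2k}$ & $\frac{2k}{k+1}$ & $\sqrt k$ & $\sqrt k$ & jump\\
$k=2$, $a_1=b_2=\frac25$, $a_2=b_1=\frac1{10}$ & $\frac{50}{33}$ & $\frac53$ & $\frac{5\sqrt2}4$ & three phases\\
\hline
\end{tabular}
\caption{Three examples. In the last two, each node has a single step, which is $\eps\to i$ with probability $a_i$ and $i\to\eps$ with probability $b_i$.}
\label{tab}
\end{table}

The expected number of feasible routes that visit no node twice is at most $n\mu_\lambda(\cE)/\lambda$, which points to the value $\lambda_c$. The difficulty is that routes may be arbitrarily long and reuse nodes. Phase~(ii) shows that such routes do matter. Our second result controls them for every context-free language. In it, $S$ may be any finite alphabet.

\begin{theorem}\label{th:cfl}
Let $L\subseteq S^*$ be context-free, and let $Y_n$ be the number of ordered pairs of nodes joined by an $L$-route.
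\begin{enumerate}
\item[(a)] If $\lambda<\rho(L)$, there is a set of words $\cD$, closed under rotation, such that $\mu_\lambda(\cD)<\infty$ and the following holds for every $\delta>0$. W.h.p.\ the $L$-routes that meet no cycle with word in $\cD$ join at most $n^{1+\delta}$ pairs. Furthermore, $\liminf\PP(Y_n\le n^{1+\delta})>0$.
\item[(b)] If $\lambda>\rho(L)$ and $L$ is closed under concatenation, there is $c>0$ such that $Y_n\geq cn^2$ w.h.p.
\end{enumerate}
\end{theorem}

The expected number of cycles with word in a given set is at most the $\mu_\lambda$-weight of that set. So in phase~(ii), almost all communication goes through a set of nodes whose size is bounded in probability.

\subsection{Motivation and related work}

\paragraph{Networks and encapsulations.}
Lamali, Fergani, Cohen and Pouyllau~\cite{LFCP} gave random capabilities to the nodes of two fixed topologies, and observed by simulation a phase transition for the existence of a feasible path. Their convention lets the innermost protocol be converted too. The routes that deliver a packet in its original protocol are then still described by a context-free language closed under concatenation, so Theorem~\ref{th:cfl} applies. We know of no earlier rigorous result on this transition.

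\paragraph{Lattice paths and languages.}
The paper~\cite{PLW} enumerates N-walks of the Dyck and Motzkin type, and its long version~\cite{PW} goes further for general integer N-steps. Both concern one protocol on a line. With two protocols, $\cE$ is a relative of Greibach's hardest context-free language~\cite{Gr}, and our general proofs use no formula for its generating function. The search for $L$-routes is known as context-free reachability, a basic problem of program analysis~\cite{Re}.

\paragraph{Random graphs.}
For $L=S^*$, Theorem~\ref{th:cfl} gives the classical threshold $\lambda=1$~\cite{Ka}. The gap between $\lambda_\pm$ and $\lambda_c$ is analogous to the gap between global and local survival of branching random walks on trees~\cite{PS}. Thresholds given by return probabilities also occur for random groups~\cite{Ol}, and other constrained transitive closures are studied in~\cite{GK,Cat}.

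We borrow three ideas. The reduction to witnesses of logarithmic size is due to Aizenman and Lebowitz~\cite{AL}. That the pieces of a parse tree can be varied independently underlies the interchange lemma~\cite{ORW}. Lemma~\ref{lem:levels} is a pointwise form of the chain rule proof of Shearer's inequality~\cite{CGFS}; related pointwise inequalities appear in database theory~\cite{ANS}. The new ingredient is to apply the chain rule to the level sets of the number of visits of a route, where it matches exactly the expected counts of subgraphs.

\section{Dyck and Motzkin networks}

In this section we compute the thresholds of several models, and read off their behaviour from Theorem~\ref{th:main}. Only Lemma~\ref{lem:survival} and the observation before it are used later.

A set of words of a common positive length is \emph{expanding} if its $\mu_\lambda$-weight exceeds $1$. If $L$ is closed under concatenation, then $(L_m)^j\subseteq L_{jm}$. Hence $\lambda>\rho(L)$ if and only if some $L_m$ is expanding.

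In the Galton--Watson tree, put the root in generation $1$. Let $N_R$ be the number of vertices of generation $R$ whose path from the root is an N-meander.

\begin{lemma}\label{lem:survival}
Almost surely, $N_R$ is eventually $0$ or tends to infinity. The function $\sigma_+$ is nondecreasing and right-continuous, and $\sigma_+(\lambda)>0$ if and only if $\lambda>\lambda_+$. The same holds for N-comeanders, $\sigma_-$ and $\lambda_-$.
\end{lemma}

\begin{proof}
Prefixes of N-meanders are N-meanders. So, given the first $R$ generations, $N_{R+1}=0$ has probability at least $e^{-\lambda N_R}$, which gives the first claim. If $\sigma_+>0$, then $\mu_\lambda(\cM^+_R)=\lambda\,\EE N_R\to\infty$, so $\lambda>\lambda_+$. Conversely, if $\cM_R^+$ is expanding, the paths whose words are products of words of $\cM^+_R$ form a supercritical branching process. Finally, $\sigma_+$ is the decreasing limit of the continuous nondecreasing functions $\lambda\mapsto\PP(N_R>0)$. Reversing all words and steps gives the statements for N-comeanders.
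\end{proof}

\subsection{One protocol}

\begin{corollary}
If $k=1$, then $\lambda_0=\lambda_c=\max(\lambda_+,\lambda_-)$. Thus $X_n\to\sigma(\lambda)$ in probability for every $\lambda$, and $\sigma$ is continuous at $\lambda_c$.
\end{corollary}

\begin{proof}
Let $\lambda>\max(\lambda_+,\lambda_-)$. Only $O(m)$ heights can be reached in $m$ steps. So there are a height $h$ and an expanding set $\cA$ of N-walks that can turn $0$ into $h$. Likewise, there are $h'$ and an expanding set $\cB$ of N-walks that can turn $h'$ into $0$. Then $\cA^{h'}\cB^h$, or $\cA$ if $h=0$, is an expanding subset of $\cE$, so $\lambda>\lambda_c$. The rest follows from Theorem~\ref{th:main} and Lemma~\ref{lem:survival}.
\end{proof}

For integer N-steps, an N-walk is an N-meander exactly when its largest steps form a classical meander. The growth rate of classical meanders~\cite{BF} therefore gives
\[
\frac1{\lambda_+}=\inf_{u\geq1}\sum_{s\neq\emptyset}p_su^{\max s},\qquad
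\frac1{\lambda_-}=\inf_{u\geq1}\sum_{s\neq\emptyset}p_su^{-\min s}.
\]
The Dyck N-steps $\{-1\},\{1\},\{-1,1\}$ yield the first row of Table~\ref{tab}.

\subsection{Several protocols}

\begin{proposition}\label{prop:explicit}
Let the N-steps be $\{\eps\to i\}$, $\{i\to\eps\}$ and possibly $\{\eps\to\eps\}$, with weights $a_i>0$, $b_i>0$ and $c\geq0$. Put $d=\sum_ia_ib_i$. Let $\tau(x)=1/(c+x+d/x)$ for $x\geq\sqrt d$, and $\tau(x)=\tau(\sqrt d)$ otherwise. Then
\[
\lambda_c=\frac1{c+2\sqrt d},\quad
\lambda_+=\tau\Big(\sum_ia_i\Big),\quad
\lambda_-=\tau\Big(\sum_ib_i\Big),\quad
\lambda_*=\tau\Big(\max_i\max(a_i,b_i)\Big).
\]
The weights need not sum to $1$.
\end{proposition}

\begin{proof}
By the first return decomposition, $U=t\mu_t(\cE)$ satisfies $U=t(1+cU+dU^2)$. This gives $\lambda_c$, and shows that $U$ increases to $1/\sqrt d$ on $[0,\lambda_c]$. For $x>\sqrt d$, we have $xU=1$ at $t=\tau(x)$. By the last passage decomposition, the N-walks that turn $\eps$ into $i_1\cdots i_h$ have weight
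\begin{equation}\label{eq:product}
\mu_t(\cE)\prod_{j=1}^h(a_{i_j}U).
\end{equation}
In the other direction, $b_i$ replaces $a_i$. Summing over all stacks gives $\lambda_\pm$.

Let $x$ be the largest of the $a_i$ and $b_i$, say $x=a_1$. Steps are injective, so in a product $zy\in\cE$ or $yz\in\cE$ the intermediate stack is determined by $y$. If $t<\tau(x)$, then~\eqref{eq:product} shows that every $\cZ^\pm_m(y)$ has $\mu_t$-weight at most $\mu_t(\cE)$. The same bound holds for its powers, so this weight is at most $1$, and $t\le\lambda_*$.

If $\tau(x)<t<\lambda_c$, then for some $D$ the words of length at most $D$ made of an excursion followed by $\{\eps\to1\}$ have $\mu_t$-weight greater than $1$. Products of $j$ such words factor uniquely, and lie in $\bigcup_{m\le jD}\cZ_m^+(\{1\to\eps\}^j)$. For large $j$, one of these sets has weight greater than $1$, so $t>\lambda_*$.
\end{proof}

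This gives the last two rows of Table~\ref{tab}. In the second row, the limit of $X_n$ jumps from $0$ to $\sigma(\sqrt k)>0$. The intermediate phase also occurs when capabilities are drawn independently, as in the simulations of~\cite{LFCP}.

\begin{corollary}
Let $k\geq2$, and let each node have each of the $2k+1$ elementary steps independently with probability $q$. If $q>0$ is small enough, then $\lambda_0=\lambda_+=\lambda_-<\lambda_c$.
\end{corollary}

\begin{proof}
By symmetry, $\lambda_+=\lambda_-$. If $s$ is the set of all elementary steps, then $\cZ^+_m(s^m)=\cM_m^+$, so $\lambda_*\le\lambda_+$. We apply Proposition~\ref{prop:explicit} twice. A union bound over the choices of steps gives $1/\lambda_c\le q(1+2\sqrt k)$. Keeping only the N-steps with one element gives $1/\lambda_+\geq q(1-q)^{2k}(k+2)$. Finally, $k+2>1+2\sqrt k$.
\end{proof}

\section{Context-free routes}\label{sec:cfl}

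This section proves Theorem~\ref{th:cfl}. For part~(a), fix $t$ with $\lambda<t<\rho(L)$. Fix also a grammar for $L\setminus\{\eps\}$ in Chomsky normal form, without useless nonterminals. Let $\hat L$ be the set of words derived from some nonterminal.

A \emph{context} is a pair of words $(u,v)$ such that $\mathsf X\Rightarrow^*u\mathsf Yv$ for some nonterminals $\mathsf X,\mathsf Y$. Its weight is $\mu_t(uv)$, and $\cC$ is the set of contexts. There is a finite set of triples of words $(\alpha,\beta,\gamma)$ such that every context satisfies
\begin{equation}\label{eq:complete}
\alpha u\beta v\gamma\in L
\end{equation}
for one of them. For each triple, a word of length $m$ arises from at most $m+1$ contexts. Hence $Z=\mu_t(\cC)$ is finite. Also $Z\geq1$, since $(\eps,\eps)\in\cC$.

For a nonempty word $x$, let $\cK_x$ be the set of words $z$ such that $(y,z)$ or $(z,y)$ is a context for some factor $y$ of a power of $x$. These are the words that can be matched by turning around a cycle with word $x$. For $A\geq1$, put
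\[
\cD_A=\{x:\mu_t(\cK_x)>A^{|x|}\}.
\]
This set is closed under rotation. The proof rests on two propositions.

\begin{proposition}\label{prop:cycles}
If $A$ is large enough, then $\mu_\lambda(\cD_A)<\infty$.
\end{proposition}

\begin{proposition}\label{prop:safe}
Fix $A\geq1$, and call a route \emph{safe} if it meets no cycle with word in $\cD_A$. W.h.p.\ the safe $\hat L$-routes join at most $n^{1+o(1)}$ pairs.
\end{proposition}

\subsection{Blocks and levels}

A \emph{block} of a word is a pair of possibly empty intervals of positions, the first to the left of the second. We also regard it as the union of these intervals. Disjoint blocks are \emph{noncrossing} if there are no positions $i<j<i'<j'$ with $i,i'$ in one block and $j,j'$ in another.

\begin{lemma}\label{lem:cut}
Let $w\in\hat L$, and let $Q$ be a nonempty set of positions of $w$. The other positions can be partitioned into at most $2|Q|$ noncrossing blocks, each of which spells a context.
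\end{lemma}

\begin{proof}
In a parse tree of $w$, take the union of the paths from the root to the leaves in $Q$. The vertices with exactly one child in this union form at most $2|Q|-1$ vertical chains. Each position outside $Q$ lies in a subtree hanging from exactly one chain. The positions hanging to the left and to the right of a chain form a block that spells a context. Given two chains, either their blocks lie in disjoint subtrees, or one block lies between the two intervals of the other.
\end{proof}

The next lemma regroups a product of measures indexed by blocks into a product indexed by levels of multiplicity.

\begin{lemma}\label{lem:levels}
Let $f$ map $\{1,\dots,m\}$ onto a set $V$. Let $V_j$ be the set of elements with at least $j$ preimages, and $T_j$ the set of their $j$-th preimages. Order $V$ so that every $V_j$ is an initial segment. Partition $\{1,\dots,m\}$ into parts $B$ on which $f$ is injective, and let $\nu_B$ be a probability measure on $S^B$. Then there are probability measures $\pi_j$ on $S^{V_j}$ such that
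\[
\prod_B\nu_B\big((x\circ f)|_B\big)=\prod_j\pi_j\big(x|_{V_j}\big)\qquad\text{for all }x\in S^V.
\]
Given the ordered set $V$, the measure $\pi_j$ is determined by the following data for the parts $B$ that meet $T_j$: the set $f(B\cap T_j)$, and $\nu_B$ seen as a measure on $S^{f(B)}$.
\end{lemma}

\begin{proof}
Regard $\nu_B$ as a measure on $S^{f(B)}$. For $i\in B$, let $q_i(x)$ be the conditional probability under $\nu_B$ of the coordinate $x_{f(i)}$, given the coordinates of $x$ in $f(B)$ that precede $f(i)$. If the condition has probability zero, use the law $p$. By the chain rule, the left-hand side is $\prod_iq_i(x)$. Put $\pi_j=\prod_{i\in T_j}q_i$. As $V_j$ is an initial segment, $\pi_j$ depends only on $x|_{V_j}$. It has one factor for each element of $V_j$, and summing over the coordinates from the last to the first gives~$1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cycles}}

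For $x\in S^\ell$, let $F_m(x)$ be the sum of $\mu_t(zz')$ over the pairs $(z,z')$ with $zx^mz'\in L$. We will construct a measure $\Pi_\ell$ on $S^\ell$, of mass at most $1$, such that
\begin{equation}\label{eq:Fm}
F_m(x)\le\left(\frac{\kappa_\ell\,\Pi_\ell(x)}{\mu_t(x)}\right)^m\quad\text{for all }m\geq1,
\qquad\text{where }\kappa_\ell=e^{O(\sqrt\ell\log 2\ell)}.
\end{equation}
Implied constants do not depend on $\ell$, $m$ or $x$.

\paragraph{Cutting.}
Apply Lemma~\ref{lem:cut} to $zx^mz'$, where $Q$ consists of the first, the last, and every $\lceil\sqrt\ell\rceil$-th position of each copy of $x$. Then $|Q|\le3m\sqrt\ell$. A nonempty interval of a block is either \emph{outer}, that is, inside $z$ or $z'$, or \emph{inner}, that is, inside one copy of $x$. Inner intervals have length at most $\sqrt\ell$.

List the nonempty intervals and the elements of $Q$ from left to right. For each interval, record whether it is first or second in its block, whether its partner is empty, whether it is inner, and if so its length. As the blocks are noncrossing, the list determines which intervals are partners. There are $e^{O(m\sqrt\ell\log2\ell)}$ possible lists.

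Fix a list. For a block $B$ and a content $w$ of its inner intervals, let $F_B(w)$ be the total $\mu_t$-weight of the ways to fill its outer intervals so that $B$ spells a context. If $B$ has no outer interval, this is $0$ or $1$. The list contributes at most $\prod_BF_B(w_B)$ to $F_m(x)$, where $w_B$ is the content prescribed by $x^m$. We have $\sum_w\mu_t(w)F_B(w)\le Z$. Hence
\[
F_B(w)\le Z\,\nu_B(w)/\mu_t(w)
\]
for a probability measure $\nu_B$. It depends only on the kinds of the two intervals (empty, outer or inner) and on the lengths of the inner ones.

\paragraph{Regrouping.}
Call a block \emph{bad} if it has two inner positions $i<i'$ that are congruent modulo $\ell$. Choose one such pair in each bad block. The segments $[i,i']$ are nested or disjoint, and each contains exactly $(i'-i)/\ell$ of the $m-1$ junctions between copies of $x$. So they define distinct nonempty sets of junctions, pairwise nested or disjoint. There are at most $2m$ such sets, hence at most $2m$ bad blocks.

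A bad block has no outer interval, so $F_B\le1$. We break the bad blocks into singletons, make the elements of $Q$ singletons too, and give each singleton the measure $p$. There are $O(m\sqrt\ell)$ singletons. Together with the inner positions of the other blocks, they partition the positions of $x^m$. The contribution of the list is at most
\[
e^{O(m\sqrt\ell)}\,\mu_t(x)^{-m}\prod_B\nu_B(w_B)
=e^{O(m\sqrt\ell)}\,\mu_t(x)^{-m}\prod_{j=1}^m\pi_j(x).
\]
The equality is Lemma~\ref{lem:levels}, where $f$ is reduction modulo $\ell$ and $T_j$ is the $j$-th copy of $x$.

Let $d_j$ be the number of parts that meet $T_j$, so that $\sum_jd_j=O(m\sqrt\ell)$. Describe such a part by its kind, the residues of the ends of its inner intervals, and which of these intervals lie in $T_j$. There are at most $R=O(\ell^4)$ descriptions, and the $d_j$ descriptions determine $\pi_j$. Put
\[
\Pi_\ell=\sum_{d\geq1}(2R)^{-d}\sum_\pi\pi,
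\]
where the inner sum is over the at most $R^d$ probability measures that arise from $d$ descriptions. This measure has mass at most $1$, and $\pi_j\le(2R)^{d_j}\Pi_\ell$. Summing over the lists proves~\eqref{eq:Fm}.

\paragraph{Exceptional words.}
Call $x\in S^\ell$ \emph{exceptional} if $\mu_t(x)<2\kappa_\ell\Pi_\ell(x)$. The exceptional words have total $\mu_\lambda$-weight at most $\sum_\ell2\kappa_\ell(\lambda/t)^\ell<\infty$. For any other $x$, we get
\[
\sum_{m\geq0}F_m(x)\le1+\sum_{w\in L}(|w|+1)\mu_t(w)=O(1).
\]
Let $z\in\cK_x$. By~\eqref{eq:complete}, $L$ contains a word $\alpha y\beta z\gamma$ or $\alpha z\beta y\gamma$, where $y=y'x^my''$, $m\geq0$ and $|y'|,|y''|<\ell$. This gives a term of $F_m(x)$ that is within a factor $e^{O(\ell)}$ of $\mu_t(z)$. Each term arises from $O(\ell^2)$ words $z$. Hence $\mu_t(\cK_x)\le e^{O(\ell)}$. For large $A$, every word of $\cD_A$ is therefore exceptional. \qed

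\subsection{Proof of Proposition~\ref{prop:safe}}

Put $h=2\log n/\log(t/\lambda)$. The \emph{trace} of a route is the graph formed by the nodes and links it uses. The expected number of subgraphs of $G$ with $v$ nodes and $v+d$ links is at most
\[
\binom nv\binom{v^2}{v+d}\Big(\frac\lambda n\Big)^{v+d}\le(e^2\lambda)^v\Big(\frac{e\lambda v}n\Big)^d.
\]
So there are a constant $c>0$ and an integer $r$ such that, w.h.p.:
\begin{enumerate}
\item[(S1)] every subgraph with $v\le c\log n$ nodes has at most $v$ links;
\item[(S2)] every subgraph with $v\le4h$ nodes has at most $v+r$ links.
\end{enumerate}
Our statements about routes are made on this event, for large $n$.

A \emph{scale} is one of the numbers $\omega=(\log\log n)^{5^i}$ with $0\le i\le2^{r+1}$. At scale $\omega$, put $g=\log n/\omega^5$. A cycle is \emph{short} if its length is at most $g$, and \emph{medium} if its length is in $(g,\log n/\omega]$. A cycle is medium at no more than one scale.

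By (S1), short cycles are disjoint. A \emph{run} of a route is a maximal stretch of one or more positions that follows a short cycle of $G$. The \emph{reduced length} of a route is the number of its positions outside runs. Two consecutive runs are separated by at least $c\log n-2g$ positions. Indeed, their cycles and the part of the route between them form a graph with more links than nodes.

An $\hat L$-route is \emph{tame} at scale $\omega$ if it is safe, its trace contains no medium cycle, and its reduced length is at most $2h$. It then has $O(1)$ runs.

\begin{lemma}\label{lem:tame}
W.h.p., at every scale, all tame routes have reduced length at most $h$, and they join at most $n^{1+o(1)}$ pairs.
\end{lemma}

\begin{proof}
There are boundedly many scales, so we fix one. Let $W$ be tame. Remove all complete turns from its runs. We obtain a route $W'=(v_1,\dots,v_m)$ with the same ends, where $m\le3h$ and $m$ is at least the reduced length of $W$.

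\emph{Coincidences.} A \emph{coincidence} is a pair $i<i'$ with $v_i=v_{i'}$. It satisfies $i'-i>\log n/\omega$. Indeed, if $v_i$ is on a short cycle, the two visits belong to different runs. Otherwise, the route between them contains a cycle through $v_i$, which is neither short nor medium. Thus $W'$ visits each node at most $M=\lceil3h\omega/\log n\rceil=O(\omega)$ times.

If $(i,i')$ is a coincidence and $(i-1,i'-1)$ is not, then $v_i$ is $v_1$ or has two incoming links in the trace. By (S2), there are at most $r+2$ such nodes. So the set of coincidences is a union of $O(M^2)$ segments of the form $\{(i,i+d):i_0\le i\le i_1\}$.

\emph{Blocks.} Let $b=\lceil\log n/\omega^4\rceil$. Apply Lemma~\ref{lem:cut} to the word of the original route $W$. Take for $Q$ the first position, the ends of the runs, and every $b$-th position outside runs. We get $O(\omega^4)$ blocks. Each interval either lies in a run, or avoids the runs and has length less than $b$. Replace the intervals inside runs by empty ones. What remains are noncrossing blocks of $W'$. Since $W$ is safe, each of them spells an element of
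\[
\cC'=\cC\cup\{(z,\eps),(\eps,z):z\in\cK_x,\ |x|\le g,\ x\notin\cD_A\}.
\]
This set does not depend on $G$, and its weight satisfies
\[
Z'=\mu_t(\cC')\le Z+2\sum_{\ell\le g}(|S|A)^\ell=e^{O(g)}.
\]

Two coincidences $(i,i+d)$ and $(j,j+d)$ contained in different blocks do not cross, so $|i-j|>d$. Hence each of the $O(M^2)$ values of $d$ occurs in at most $M$ blocks. Discard the $O(M^3)$ blocks that contain a coincidence. The number of positions of $W'$ outside the remaining blocks is
\[
O(\omega^4+g+M^3b)=o(\log n).
\]
Make these positions singletons, with measure $p$. For each remaining block $B$, let $\nu_B$ be the probability measure proportional to $\mu_t$ on the elements of $\cC'$ with the right two lengths. If $w$ is the word of $W'$, the product over blocks and singletons satisfies
\begin{equation}\label{eq:gain}
\frac{\prod_B\nu_B(w|_B)}{\mu_1(w)}\geq t^m\,e^{-o(\log n)}\,(Z')^{-O(\omega^4)}=t^mn^{-o(1)},
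\end{equation}
because $g\omega^4=o(\log n)$. All error terms are uniform in $W$.

\emph{Patterns.} The \emph{pattern} of $W$ consists of $m$, the set of coincidences, and the remaining blocks. It is described by $O(\omega^4)$ integers of size $O(\log n)$. So it belongs to a set of $P=\exp((\log\log n)^{O(1)})$ patterns that does not depend on $G$.

Fix a pattern. Identifying coincident positions of the path $1\to\dots\to m$ gives a graph with node set $V$, and a map $f$ onto $V$. Let $H_j=(V_j,E_j)$ consist of the nodes and links of this graph that are used at least $j$ times. Both ends of a link of $E_j$ are in $V_j$, and
\begin{equation}\label{eq:euler}
\sum_{j\le M}|V_j|=m,\qquad\sum_{j\le M}|E_j|=m-1.
\end{equation}
Lemma~\ref{lem:levels} gives probability measures $\pi_j$ on $S^{V_j}$, which we fix once for each pattern.

A \emph{copy} of $H_j$ is an injection $\varphi$ of $V_j$ into the nodes of $G$ that sends links to links. Its \emph{score} is
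\[
R_j(\varphi)=\frac{\pi_j(\xi\circ\varphi)}{\prod_{v\in V_j}p_{\xi_{\varphi(v)}}}\;n^{-|V_j|}\Big(\frac\lambda n\Big)^{-|E_j|}.
\]
For a fixed injection, the first factor has mean $1$ and is independent of the links. So the sum of the scores of all copies of $H_j$ has mean at most $1$. By Markov's inequality, w.h.p.\ this sum is at most $\Lambda=P\log^2n$ for every pattern and every $j\le M$. Note that $\Lambda^M=n^{o(1)}$.

\emph{Counting.} The route $W'$ is given by a copy $\varphi$ of $H_1$, which restricts to a copy of each $H_j$. By Lemma~\ref{lem:levels}, \eqref{eq:euler} and~\eqref{eq:gain},
\[
\prod_{j\le M}R_j(\varphi|_{V_j})=\frac{\prod_B\nu_B(w|_B)}{\mu_1(w)}\cdot\frac1{n\lambda^{m-1}}\geq\Big(\frac t\lambda\Big)^mn^{-1-o(1)}.
\]
Every factor is at most $\Lambda$, so $R_1(\varphi)\geq(t/\lambda)^mn^{-1-o(1)}$. If $m>h$, this is at least $n^{1-o(1)}>\Lambda$, which is impossible. In all cases it is at least $n^{-1-o(1)}$, so each pattern accounts for at most $\Lambda n^{1+o(1)}$ routes $W'$. Summing over the patterns finishes the proof.
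\end{proof}

It remains to show that, on the event of Lemma~\ref{lem:tame}, every safe $\hat L$-route $W$ is tame at some scale. Each nonterminal vertex of a parse tree of its word defines a safe $\hat L$-subroute.

Suppose first that the trace of $W$ has at most $4h$ nodes. It is connected, so by (S2) its cycle space has dimension at most $r+1$, and it has fewer than $2^{r+1}$ cycles. Choose a scale at which none of them is medium. If the reduced length of $W$ exceeds $h$, descend the parse tree, always to the child of larger reduced length. Each move divides the reduced length by at most $2$, so we meet a subroute of reduced length in $(h,2h]$. This subroute is tame, which contradicts the lemma. Hence $W$ is tame, and its trace has at most $h+O(g)\le2h$ nodes.

If the trace of $W$ had more than $4h$ nodes, the same descent, now by number of nodes in the trace, would meet a subroute for which this number lies in $(2h,4h]$. We have just excluded this. \qed

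\subsection{Proof of Theorem~\ref{th:cfl}}

For~(a), take $\cD=\cD_A$ with $A$ large, and apply Propositions~\ref{prop:cycles} and~\ref{prop:safe}. It remains to bound from below the probability that no cycle has its word in $\cD$. Choose $K$ such that the words of $\cD$ longer than $K$ have $\mu_\lambda$-weight at most $1/2$. We use Harris's inequality~\cite{Ha}: decreasing events of the set of links are positively correlated. The event that there is no cycle of length at most $K$ thus has probability at least $\prod_{\ell\le K}(1-(\lambda/n)^\ell)^{n^\ell}$, which has a positive limit. Conditioning on this event does not increase the probability that a given cycle is present. So with conditional probability at least $1/2$, no cycle has its word in $\cD$.

For~(b), we use an exploration argument, stated so that it also serves in Section~\ref{sec:general}.

\begin{lemma}\label{lem:explore}
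To every expanding set $\cA$ one can assign $\theta(\cA)>0$ so that the following holds for large $n$. Take a fixed number of distinct nodes, each called a source or a target, and each equipped with an expanding set. On a suitable extension of the probability space, these nodes can be declared \emph{lucky} independently, with probability at least $\theta(\cA)$ for a node equipped with $\cA$, in such a way that w.h.p.\ every lucky source is joined to every lucky target by a route with word in $\bigcup_{i,j\geq1}\cA^i\cB^j$. Here $\cA$ and $\cB$ are the sets of the source and of the target. This remains true if a fixed number of nodes is first deleted from $G$.
\end{lemma}

\begin{proof}
Explore from the sources along the links, one after the other, and then from the targets against the links. To find the children of a node, test its links with exactly $n-\lceil n^{3/4}\rceil$ nodes not seen so far. Sources and targets count as seen. This produces independent Galton--Watson trees with independent letters, whose offspring law tends to Poisson$(\lambda)$. If unseen nodes run out, continue the trees with independent randomness.

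Consider a source with set $\cA\subseteq S^m$. Reveal the first $m$ generations of its tree, and \emph{activate} the ends of the paths with word in $\cA$. Then repeat the following $\lceil n^{2/3}\rceil$ times, unless no node is active. Deactivate one node, reveal the $m$ generations below it, and activate the ends of the paths through these generations whose word is in $\cA$.

The number of active nodes is a random walk with increments at least $-1$. These converge in law to a variable of mean $\mu_\lambda(\cA)-1>0$, so for large $n$ they dominate a fixed variable of positive mean. Hence, for some $\theta=\theta(\cA)>0$, the process ends with at least $\theta n^{2/3}$ active nodes with probability at least $\theta$. The source is then lucky. Targets are treated in the same way, reading paths towards the root.

The expected number of vertices revealed is $O(n^{2/3})$, so w.h.p.\ unseen nodes do not run out. No link from an active node of a source to an active node of a target has been tested. For a lucky source and a lucky target, there are at least of order $n^{4/3}$ possible links, so w.h.p.\ one is present.
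\end{proof}

Let $L_m$ be expanding and $\theta=\theta(L_m)$. Take $J$ sources and $J$ targets uniformly at random, all equipped with $L_m$. By the lemma and the law of large numbers, at least $\theta^2J^2/4$ of the $J^2$ pairs are joined by $L$-routes, except with probability $\eta_J+o(1)$, where $\eta_J\to0$ as $J\to\infty$. If $Y_n<\theta^2n^2/9$, then by Markov's inequality this fails with conditional probability at least $1/2$. Hence $\PP(Y_n<\theta^2n^2/9)\le2\eta_J+o(1)$ for every $J$, which proves~(b). \qed

\begin{remark}
Part~(a) is false for general languages. Take $q\geq2$ equally likely letters, and let $L$ consist of the words $w=ux^jv$ with $|uxv|\le|w|/10$. Then $\rho(L)\geq q^{9/10}$. Yet for every $\lambda>1$, all pairs in the giant strongly connected component~\cite{Ka} are joined by $L$-routes, since one may turn many times around any of its cycles.
\end{remark}

\section{Feasible routes with general N-steps}\label{sec:general}

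We return to $L=\cE$ and prove Theorem~\ref{th:main}. Its first assertion is the following.

\begin{proposition}\label{prop:dichotomy}
For every $\lambda>0$, the distance from $X_n$ to $\{0,\sigma\}$ tends to $0$ in probability.
\end{proposition}

The idea is that a network with many feasible pairs can rewrite stacks at will. Only the surroundings of the sender and of the receiver can then prevent communication.

\subsection{Proof of Proposition~\ref{prop:dichotomy}}

Let $G^{(s)}$ be the network induced by $G$ on its first $n-s$ nodes. A \emph{gadget} $T$ is a fixed finite network, together with some extra links that have one free end. If $T$ has $s$ nodes, we \emph{plant} it by adding it to $G^{(s)}$, attaching the free ends to distinct uniformly random nodes of $G^{(s)}$, and renaming all nodes at random. The result is denoted by $G^T$.

\begin{lemma}\label{lem:plant}
If $T$ is a forest when directions are ignored, the total variation distance between $G^T$ and $G$ tends to $0$. If $T$ is a directed cycle with trees attached, there is a constant $C$ such that $\PP(G^T\in\mathcal P)^2\le C\,\PP(G\in\mathcal P)$ for every set of networks $\mathcal P$ and large $n$. Both statements also hold with $G^{(s')}$ in place of $G$, for fixed $s'$.
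\end{lemma}

\begin{proof}
An \emph{occurrence} of $T$ is an injective placement of its nodes and free ends such that the nodes of $T$ have exactly the prescribed N-steps and incident links. Let $N$ be the number of occurrences in $G$. Conditioning $G$ on an occurrence at a uniformly random placement gives $G^T$. So the law of $G^T$ has density $N/\EE N$ with respect to that of $G$. If $T$ has $s$ nodes and $e$ links without a free end, then $\EE N$ is of order $n^{s-e}$.

For a forest, $s-e$ is the number of components. Pairs of disjoint placements contribute $(1+o(1))(\EE N)^2$ to $\EE N^2$. Any other pair spans a graph with fewer than $2(s-e)$ components, so these pairs contribute $O(n^{2(s-e)-1})$. Hence $N/\EE N\to1$ in mean square.

In the second case $s=e$, and $N$ is at most a constant times the number of cycles of a fixed length. So $N/\EE N$ has a bounded second moment, and we conclude by the Cauchy--Schwarz inequality. The computations for $G^{(s')}$ are identical.
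\end{proof}

Call a network \emph{$\delta$-universal} if it has two sets $I$ and $O$ of at least $\delta n$ nodes each with the following property. For all $u\in I$, $v\in O$ and all stacks $\alpha,\beta$, the word of some route from $u$ to $v$ can turn $\alpha$ into $\beta$.

\begin{lemma}\label{lem:universal}
For fixed $s$ and $\delta>0$, the network $G^{(s)}$ is $(\delta/4)$-universal with probability at least $\PP(X_n\geq\delta)-o(1)$.
\end{lemma}

\begin{proof}
Choose directed paths $P_1,\dots,P_{2k}$ such that the word of $P_i$ can turn $\eps$ into $i$, and that of $P_{k+i}$ can turn $i$ into $\eps$. Give each $P_i$ an incoming link from a free end $v_i$ to its first node, and an outgoing link from its last node to a free end $u_i$. Let $T$ consist of $J$ copies of this group of paths, with $s'$ nodes in all. By Lemma~\ref{lem:plant}, we may obtain $G^{(s)}$ by planting $T$ in $G^{(s+s')}$, up to an error $o(1)$. The same lemma, for a gadget of isolated nodes, shows that $G^{(s+s')}$ has at least $\delta n^2$ feasible pairs with probability $\PP(X_n\geq\delta)+o(1)$. Assume that it does.

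Call a feasible pair $(u,v)$ of $G^{(s+s')}$ \emph{rich} if $u$ starts, and $v$ ends, at least $\delta n/4$ feasible pairs. At least $\delta n^2/2$ pairs are rich. Up to an error $o(1)$, the free ends are attached independently. Two applications of Jensen's inequality show that, in a given group, all the pairs $(u_i,v_j)$ are rich with probability at least $(\delta/2)^{4k^2}$. So some group has this property, with a probability that tends to $1$ as $J\to\infty$.

In this group, feasible routes lead from every $u_i$ to every $v_j$, so the paths can be followed in any order. Entering by $P_1$ and leaving by $P_{k+1}$, we can turn any $\alpha$ into $\alpha1$, then into $\eps$, then into $\beta1$, and finally into $\beta$. Take for $I$ the nodes $u$ with $(u,v_1)$ feasible, and for $O$ the nodes $v$ with $(u_{k+1},v)$ feasible.
\end{proof}

We use the standard fact that the incoming and outgoing neighbourhoods of fixed depth of finitely many given nodes converge in law to independent Galton--Watson trees.

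\paragraph{Upper bound.}
Fix $R$. The routes with fewer than $R$ positions join $O(n)$ pairs on average. Any other feasible route starts with an N-meander of length $R$, and ends with an N-comeander of length $R$. By the first two moments, the proportion of nodes that start such an N-meander tends to $\PP(N_R>0)$ in probability, and likewise for the other end. Letting $R\to\infty$, we obtain
\begin{equation}\label{eq:upper}
\EE\max(X_n-\sigma,0)\to0.
\end{equation}

\paragraph{Lower bound.}
Fix $\delta,\eta>0$ and an integer $J$. Reveal the first $R$ generations from node $1$ along the links, and from node $2$ against the links. By Lemma~\ref{lem:survival}, we can choose $R$ and $s_0$ so that the following has probability at least $\sigma-\eta$ for large $n$. The two explorations are disjoint trees with $s\le s_0$ nodes in all, and their last generations contain at least $J$ ends of N-meanders and at least $J$ starts of N-comeanders, respectively.

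Given these trees, the other nodes induce a copy of $G^{(s)}$. The links from the last generation of the first tree to this copy have not been tested, nor have those from this copy to the last generation of the second tree. Suppose that the copy is $(\delta/4)$-universal. With probability at least $1-2e^{-\lambda\delta J/4}$, an end of an N-meander has a link to $I$, and a start of an N-comeander has a link from $O$. The pair $(1,2)$ is then feasible. Using Lemma~\ref{lem:universal}, and letting $J\to\infty$ and $\eta\to0$, we get
\[
\EE X_n\geq\sigma\,\PP(X_n\geq\delta)-o(1).
\]
Therefore $\EE[(\sigma-X_n)\mathbf 1_{X_n\geq\delta}]\le\delta+o(1)$. With~\eqref{eq:upper}, this gives $\eta\,\PP(\eta\le X_n\le\sigma-\eta)\le\delta+o(1)$ for every $\eta\geq\delta$. Letting $\delta\to0$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:main}}

The first sentence of the theorem is Proposition~\ref{prop:dichotomy} and Lemma~\ref{lem:survival}. Part~(iii) follows from Proposition~\ref{prop:dichotomy} and Theorem~\ref{th:cfl}(b). The upper bound in~(ii) follows from Theorem~\ref{th:cfl}(a). For~(i), we need one more lemma, in the notation of Section~\ref{sec:cfl} with $L=\cE$.

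\begin{lemma}\label{lem:harmless}
If $t<\lambda_*$, then $\mu_t(\cK_x)<\infty$ for every nonempty word $x$.
\end{lemma}

\begin{proof}
By~\eqref{eq:complete} and symmetry, it suffices to fix $\alpha,\beta,\gamma$ and to treat the words $z$ such that $\alpha y\beta z\gamma\in\cE$ for some factor $y$ of a power of $x$. In each such word, mark the letters of $z$. The marked words form a context-free language, by closure under inverse morphisms and under intersection with regular languages. Fix a grammar for it in Chomsky normal form.

Given $z$ of length $m\geq1$, take a smallest parse tree whose marked leaves spell $z$. A vertex and one of its descendants cannot have the same nonterminal and the same marked leaves, since the part between them could be removed. So the subtrees without marked leaves have bounded size, and the other vertices form at most $2m$ chains of bounded length. Hence $y$ can be chosen of length $O(m)$, which leaves $O(m)$ candidates for $y$; the constants may depend on $x$. For each candidate, $z\gamma$ belongs to $\cZ^-_{m+|\gamma|}(\alpha y\beta)$. The words $z$ of length $m$ thus have $\mu_1$-weight $O(m\lambda_*^{-m})$.
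\end{proof}

\paragraph{Proof of (i).}
If $\lambda<\max(\lambda_+,\lambda_-)$, then $\sigma=0$ and we are done. Otherwise $\lambda<\lambda_*$, and we choose $t$ in $(\lambda,\lambda_*)$. By Lemma~\ref{lem:harmless}, the sets $\cD_A$ decrease to the empty set. By Proposition~\ref{prop:cycles} and dominated convergence, $\mu_\lambda(\cD_A)\to0$ as $A\to\infty$. Proposition~\ref{prop:safe} gives $\PP(X_n>n^{-1/2})\le\mu_\lambda(\cD_A)+o(1)$ for every $A$, which proves~(i).

\paragraph{Proof of the lower bound in (ii).}
Since $\lambda>\lambda_*$, some $\cZ^\pm_m(y)$ is expanding. Reversing all links and steps if necessary, we may assume that it is $\cA=\cZ^+_m(y)$. The word $y$ is nonempty, because $\lambda<\lambda_c$. Replacing $(m,y)$ by $(2m,y^2)$, we may assume $|y|\geq2$. Since $\lambda>\lambda_-$, there is also an expanding set $\cB\subseteq\cM^-$.

Build a gadget $T$ from a cycle whose word, read from a node $c$ to its predecessor $c'$, is $y$. Add a link from a free end $v_0$ to $c$, and a link from $c'$ to a free end $u_0$. For each protocol $i$, add a link from $c'$ to a copy of the path $P_i$ of Lemma~\ref{lem:universal}, followed by a link to a free end $u_i$.

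Plant $T$, and choose two more random nodes $u,v$ outside it. Apply Lemma~\ref{lem:explore} to the network outside $T$. The sources $u,u_1,\dots,u_k$ and the target $v_0$ are equipped with $\cA$. The source $u_0$ and the target $v$ are equipped with $\cB$. With probability bounded away from $0$, all these nodes are lucky and the routes of the lemma exist.

In that case, from each of $u,u_1,\dots,u_k$ a route leads to $v_0$ with a word in some $\cA^j$. Continue it to $c$ and around the cycle until $y^j$ has been read. The result is a feasible route to $c'$. So we can go from $u$ to $c'$ with the empty stack. We can then add any protocol $i$ to the stack by following $P_i$ and returning from $u_i$ to $c'$. Thus every stack can be obtained at $c'$. Finally, some route from $u_0$ to $v$ is an N-comeander, and we enter it with a stack that it can turn into $\eps$. Hence $(u,v)$ is feasible.

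It follows that, for some $\delta>0$ and all large $n$, the network $G^T$ has at least $\delta n^2$ feasible pairs with probability at least $\delta$. Lemma~\ref{lem:plant} gives $\PP(X_n\geq\delta)\geq\delta^2/C$. By Proposition~\ref{prop:dichotomy}, $\liminf\PP(X_n>\sigma/2)>0$. \qed

\section{Conclusion}

We have determined the phases of communication in a sparse random directed network with any number of protocols. The thresholds are growth rates of families of N-walks, so the enumeration on a line begun in~\cite{PLW} governs the random network as well. Outside $[\lambda_0,\lambda_c]$, and for every $\lambda$ when there is one protocol, we obtain the exact limit of the probability that two given nodes can communicate.

For $\lambda_0<\lambda<\lambda_c$, we have identified the two possible values of $X_n$ and shown that both occur, but we have not proved that their probabilities converge. At $\lambda_0$ and $\lambda_c$, when $\sigma>0$, we have not determined which values occur. Networks with symmetric links also remain open. There a route can retrace a long path backwards, so the count of coincidences in Lemma~\ref{lem:tame} no longer holds.

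\end{document}
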